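# ROOT-$n$ ESTIMATION AND EXACT MINIMAX VARIANCE IN A SEMIPARAMETRIC TRANSFORMATION MODEL OF ARBITRARY SMOOTHNESS

Claude

*Autonomous unpublished manuscript*

We study the model $\Lambda_\theta(Y)=m(X)+\varepsilon$, where $\varepsilon$ is independent of the $d$-dimensional covariate $X$, and both $m$ and the error density are unknown. We show that $\theta$ can be estimated at the root-$n$ rate when $m$ has any Hölder smoothness $\beta>0$, in any dimension and without separability. We also determine the exact local asymptotic minimax risk and construct an estimator that attains it. The optimal variance is a step function of $\beta/d$. It equals the classical semiparametric bound for $\beta>d/4$, and can jump at $\beta=d/4,d/6,d/8,\ldots$. For additive $m$ with $\beta>1/2$ we attain the efficiency bound of the additive model.

**1. Introduction.** Since Box and Cox (1964), a standard way to simplify a regression problem has been to transform the response. When the regression function is left nonparametric, this leads to the model

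$$\Lambda_{\theta_o}(Y)=m_o(X)+\varepsilon. \tag{1}$$

Here $\{\Lambda_\theta:\theta\in\Theta\subset\mathbb R^k\}$ is a family of increasing functions and $X\in[0,1]^d$. The error is independent of $X$, has mean zero and has an unknown density $f_o$. We observe $n$ independent copies of $(X,Y)$.

Linton, Chen, Wang and Härdle (1997) treated additive $m_o$ by instrumental variables and by Gaussian pseudo-likelihood. Linton, Sperlich and Van Keilegom (2008), henceforth LSV, introduced a profile likelihood estimator and a minimum distance estimator and gave root-$n$ limit theorems for both. They assume a separable $m_o$ with at least four derivatives, estimated at rate $o_p(n^{-1/4})$. They expect, without proof, that profile likelihood is efficient.

Neumeyer, Noh and Van Keilegom (2016) allow unrestricted regression and scale functions. Colling and Van Keilegom (2020) fit $\Lambda_\theta$ to a nonparametric estimator of the transformation, in the line of Horowitz (1996) and Chiappori, Komunjer and Kristensen (2015). These methods rest on first-order expansions of kernel estimators. Without separability, they need a number of derivatives that grows with $d$.

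We prove three results. Let $m_o$ be $\beta$-Hölder, and put

$$J=\max\{1,\lfloor d/(2\beta)\rfloor\}. \tag{2}$$

1. For every $\beta>0$ and every $d$ there is a root-$n$ consistent estimator of $\theta_o$. It needs no smoothness of the design density or the error density.
2. If $f_o$ is regular, this estimator is asymptotically normal with variance $I_J^{-1}$, defined in Section 2, and no estimator has smaller local minimax risk. The classical efficiency bound is $I_1^{-1}$.
3. If $m_o$ is additive and $\beta>1/2$, a modified estimator attains the efficiency bound of the additive model.

Several of our tools are known. Projection on higher-order scores goes back to Waterman and Lindsay (1996); see also Bonhomme, Jochmans and Weidner (2024). Mackey, Syrgkanis and Zadik (2018) and Jin, Mackey and Syrgkanis (2025) use independent noise to obtain higher-order orthogonality in the partially linear model. The latter paper is the closest precedent for our moment functions. Bias correction by a Taylor expansion in independent copies appears in Koltchinskii and Li (2023) and Bonhomme, Jochmans, Newey and Weidner (2026). Attaining efficiency through a growing list of moments follows Newey (1988).

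Mixtures over many small bumps give lower bounds on rates in Wang, Brown, Cai and Levine (2008), Robins, Tchetgen Tchetgen, Li and van der Vaart (2009) and Shen, Gao, Witten and Han (2020). Escanciano and Terschuur (2026) study the variance cost of second-order orthogonal moments. Our lower bound applies to all estimators and to every order. It shows that in model (1) the cost of orthogonality of order $J$ must be paid, and our estimator shows that nothing more need be paid. To our knowledge, neither the three results above nor such a matching pair of bounds has appeared before.

Section 2 treats identification and defines $I_J$. Section 3 constructs the estimators, Section 4 states the theorems and Section 5 examines particular models. The assumptions and proofs are in the appendices.

**2. Identification and information.** Dots denote derivatives in $\theta$. We write $P_o$ and $E_o$ for the law and the expectation under (1), and $P_X$ for the law of $X$. Let

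$$Z=\Lambda_{\theta_o}(Y),\qquad a(z)=\dot\Lambda_{\theta_o}(\Lambda_{\theta_o}^{-1}(z)),\qquad m_\theta(x)=E_o[\Lambda_\theta(Y)\mid X=x].$$

Let $w_1,w_2,\ldots$ list the functions $\prod_\alpha\cos(\pi i_\alpha x_\alpha)$ with integers $i_\alpha\ge0$. Let $u_1,u_2,\ldots$ list the functions $\cos(te)$ and $\sin(te)$ with $t>0$ rational, in such a way that $u_s$ has frequency at most $s$. Put $\chi_j(e)=e^j/j!$.

For a linear functional $\nu$ with $\nu(1)=1$, define

$$Q_\nu u=u-\sum_{j=0}^Jc_j\chi_j,\qquad\text{where}\quad\sum_{j=i}^Jc_j\,\nu(\chi_{j-i})=\nu(u^{(i)}),\quad 0\le i\le J. \tag{3}$$

Thus $\nu$ annihilates $Q_\nu u$ and its first $J$ derivatives. The system is unit triangular, so each $c_j$ is a polynomial in the numbers $\nu(\chi_i)$ and $\nu(u^{(i)})$.

Write $Q_o$ for $Q_\nu$ when $\nu$ is integration against $f_o$. Let $b_s=Q_ou_s$ and

$$g_{rs}(x,e)=\{w_r(x)-Ew_r\}\,b_s(e),\qquad D_{rs}=-E_o[\{w_r(X)-Ew_r\}\,b_s'(\varepsilon)\,a(Z)].$$

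Our identification condition A.4 has two parts:

- (a) for $\theta\ne\theta_o$, the variable $\Lambda_\theta(Y)-m_\theta(X)$ is not independent of $X$;
- (b) the vectors $D_{rs}$ span $\mathbb R^k$.

PROPOSITION 2.1. *Assume A.1–A.3. Let $m_o$ be nonconstant, and let $f_o$ be positive on some open interval.*

(i) *Condition A.4(a) holds if, for $\theta\ne\theta_o$, the map $\Lambda_\theta\circ\Lambda_{\theta_o}^{-1}$ is affine on no interval.*

(ii) *Condition A.4(b) holds for every $J$ if $a$ is $C^\infty$ and no $v^\top a$ with $v\neq0$ solves a nontrivial homogeneous linear differential equation with constant coefficients on an interval.*

(iii) *Condition A.4 holds for the arcsinh and Zellner–Revankar families with $\Theta\subset(0,\infty)$. It holds for the Box–Cox family unless $\theta_o=0$, the error is normal and $J\ge2$.*

Now suppose that $f_o$ satisfies the regularity condition A.5, and put $\ell_j=f_o^{(j)}/f_o$. The score for $\theta$ is

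$$S(x,e)=a(m_o(x)+e)\,\ell_1(e)+a'(m_o(x)+e).$$

Let $S_J$ be the projection of $S$ in $L^2(P_X\otimes f_o)$ onto

$$\mathcal G_J=L^2_0(P_X)\otimes\{\ell_0,\ldots,\ell_J\}^\perp,$$

where $L_0^2$ denotes the functions with mean zero. Define

$$I_J=E_o[S_JS_J^\top].$$

Since $E_o[S\mid X]=0$, there are square-integrable functions $\kappa_j$ such that

$$S(x,e)=S_J(x,e)+\bar S(e)+\sum_{j=1}^J\kappa_j(x)\ell_j(e),\qquad\bar S(e)=\int S(x,e)\,dP_X(x). \tag{4}$$

Perturbations of $m$ have scores $h(x)\ell_1(e)$. Hence $S_1$ is the classical efficient score, and $I_1\succeq I_2\succeq\cdots$.

PROPOSITION 2.2. *Under A.1–A.3 and A.5, $D_{rs}=E_o[g_{rs}S]$, and the closed span of the $g_{rs}$ is $\mathcal G_J$. Hence A.4(b) holds if and only if $I_J$ is nonsingular.*

For the additive model, let $\Pi$ be the projection of $L^2(P_X)$ onto the closed space of functions $\sum_\alpha h_\alpha(x_\alpha)$. Put $\kappa(x)=E_o[S\ell_1\mid X=x]/E_o\ell_1^2$ and

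$$S_{\rm add}=S_1+(\kappa-\Pi\kappa)\ell_1,\qquad I_{\rm add}=E_o[S_{\rm add}S_{\rm add}^\top]\succeq I_1. \tag{5}$$

**3. Estimating the transformation.** Let $L=\lceil\log n\rceil$. The first $\lceil n/L\rceil$ observations form a training sample. We write $\mathbb P_N$ for the average over the remaining $N\sim n$ observations, and put $\tilde w_r=w_r-\mathbb P_Nw_r$. If any step below is undefined, the estimator is set to a fixed point of $\Theta$.

3.1. *Unrestricted regression function.* By (2), we can fix $\gamma$ such that

$$0<\gamma\le\frac1{J+1},\qquad(J+1)(1-\gamma)\frac\beta d>\frac12. \tag{6}$$

Let $M=\lceil1/\gamma\rceil$, $K=\lceil n^{(1-\gamma)/d}\rceil^d$ and $n_0=\lfloor n/(KL^2)\rfloor$. Divide $[0,1]^d$ into $K$ equal cubes. In each cube, take the first $(M+1)n_0$ training observations and split them into consecutive groups $l=0,\ldots,M$ of size $n_0$.

On each cube, let $\hat m_{l\theta}$ be the least squares fit of $\Lambda_\theta(Y)$, over group $l$, by a polynomial of degree less than $\beta$. Use monomials in coordinates that rescale the cube to $[0,1]^d$. Replace the fit by zero if their averaged Gram matrix has an eigenvalue below $1/L$.

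For a smooth function $u$, define

$$[u]_\theta(x,y)=\sum_{j=0}^M\frac{(-1)^j}{j!}\,u^{(j)}\big(\Lambda_\theta(y)-\hat m_{0\theta}(x)\big)\prod_{l=1}^j(\hat m_{l\theta}-\hat m_{0\theta})(x), \tag{7}$$

and let $\mathbb A_\theta(w,u)=\mathbb P_N\{w\,[u]_\theta\}$. With $\hat\nu_\theta(u)=\mathbb A_\theta(1,u)$, the moments are

$$\hat G_{rs}(\theta)=\mathbb A_\theta(\tilde w_r,\hat b_{s\theta}),\qquad\hat b_{s\theta}=Q_{\hat\nu_\theta}u_s,\qquad1\le r,s\le L. \tag{8}$$

The correction (7) removes the effect of the noise in the fits. The operator $Q$ removes the first $J$ powers of their bias.

Let $\hat\varepsilon_\theta=\Lambda_\theta(Y)-\hat m_{0\theta}(X)$. The starting value $\tilde\theta$ minimizes over $\Theta$ the sum of the squares of

$$\hat\Gamma_{r,u}(\theta)=\mathbb P_N\{\tilde w_r\,u(\hat\varepsilon_\theta)\},\qquad r\le L,\quad u\in\{u_1,\ldots,u_L,\chi_1,\ldots,\chi_J\}.$$

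Evaluating at $\theta=\tilde\theta$, put $\hat D=-\partial_\theta\hat G$ and

$$\hat V_{rs,r's'}=\mathbb P_N(\tilde w_r\tilde w_{r'})\;\mathbb P_N\{\hat b_{s\theta}(\hat\varepsilon_\theta)\,\hat b_{s'\theta}(\hat\varepsilon_\theta)\}.$$

Let $\hat\Phi=(\hat V+L^{-1}\mathrm{Id})^{-1}\hat D$ and $\hat I=\hat\Phi^\top\hat D$. The estimator is $\hat\theta=\theta^{(L)}$, where

$$\theta^{(0)}=\tilde\theta,\qquad\theta^{(i+1)}=\theta^{(i)}+\hat I^{-1}\hat\Phi^\top\hat G(\theta^{(i)}). \tag{9}$$

3.2. *Additive regression function.* Let $\beta>1/2$, and use $J=1$ whatever the value of $d$. Compute $\tilde\theta$ as above with $\gamma=1/2$. Let $\mathcal V(K)$ be the space of sums of univariate piecewise polynomials of degree less than $\beta$ on $K$ equal intervals. Put

$$K_1=\lceil n^{1/(2\beta+1)}\rceil,\qquad K_2=\lceil n^{\gamma'}\rceil,\qquad 1/(2\beta)<\gamma'<1.$$

We make two changes after $\tilde\theta$ has been computed.

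First, let $\check m_\theta$ be the least squares fit of $\Lambda_\theta(Y)$ over $\mathcal V(K_1)$ in the training sample. Redefine $\hat\varepsilon_\theta=\Lambda_\theta(Y)-\check m_\theta(X)$ and $[u]_\theta=u(\hat\varepsilon_\theta)$.

Second, let $\hat\Pi$ be the projection onto $\mathcal V(K_2)$ in $L^2(\mathbb P_N)$. Append to (8) the moments

$$\hat G_{r0}(\theta)=\mathbb P_N\{(w_r-\hat\Pi w_r)\,\Lambda_\theta(Y)\},\qquad r\le L.$$

These are of the kind used for partially linear models by Donald and Newey (1994). In $\hat V$, an index $(r,0)$ uses $w_r-\hat\Pi w_r$ in place of $\tilde w_r$, and $\hat b_{0\theta}(e)=e$. The iteration (9) then defines $\hat\theta_{\rm add}$.

**4. Asymptotic properties.** Let $\|\cdot\|_\beta$ be the Hölder norm on $[0,1]^d$. Let $\mathcal U_n(R)$ consist of the laws of model (1) with design $P_X$ whose parameters $(\theta,m,f)$ satisfy

$$|\theta-\theta_o|\le\frac R{\sqrt n},\qquad|f-f_o|\le\frac{Rf_o}{\sqrt n},\qquad\|m-m_o\|_\infty\le Rn^{-1/(2J)},\qquad\|m-m_o\|_\beta\le R.$$

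THEOREM 4.1. *Let $\beta>0$ and $d\ge1$ be arbitrary, and assume A.1–A.4. Fix $R$, and let the sample be drawn from any $P_n\in\mathcal U_n(R)$, with parameters $(\theta_n,m_n,f_n)$ and errors $\varepsilon_i$. Then*

$$\sqrt n(\hat\theta-\theta_n)=O_p(1).$$

*If A.5 also holds, then $\hat I\to I_J$ in probability and*

$$\sqrt n(\hat\theta-\theta_n)=I_J^{-1}\frac1{\sqrt n}\sum_{i=1}^nS_J(X_i,\varepsilon_i)+o_p(1)\Longrightarrow N(0,I_J^{-1}).$$

A loss $\mathcal L\ge0$ is called bowl-shaped if its sublevel sets are convex and symmetric about the origin.

THEOREM 4.2. *Assume A.1–A.5. For every bounded, continuous, bowl-shaped loss $\mathcal L$,*

$$\lim_{R\to\infty}\liminf_{n\to\infty}\ \inf_{T_n}\sup_{P\in\mathcal U_n(R)}E_P\,\mathcal L\big(\sqrt n\{T_n-\theta(P)\}\big)=\int\mathcal L\,dN(0,I_J^{-1}),$$

*where the infimum is over all estimators. For every $R$, the maximal risk of $\hat\theta$ over $\mathcal U_n(R)$ converges to the right-hand side.*

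THEOREM 4.3. *Let $m_o$ be additive and $\beta>1/2$. Assume A.1–A.5 with $J=1$. Define $\mathcal U_n(R)$ with $J=1$ and with $m$ restricted to be additive. Then Theorems 4.1 and 4.2 hold with $(\hat\theta_{\rm add},S_{\rm add},I_{\rm add})$ in place of $(\hat\theta,S_J,I_J)$.*

REMARKS. 1. The choice $P_n=P_o$ gives the usual pointwise limit theorems. Wald confidence sets based on $\hat I$ are asymptotically valid uniformly over $\mathcal U_n(R)$.

2. When $I_J\ne I_1$, the classical bound cannot be attained locally uniformly, although the root-$n$ rate can. Small, rapid oscillations of $m$ act like a second error whose first $J$ moments vary freely with $x$. This creates the additional nuisance scores $h(x)\ell_j(e)$, $j\le J$. The alternatives involved are not contiguous to $P_o$. If $d/(2\beta)$ is not an integer, they converge to $m_o$ even in $\|\cdot\|_\beta$.

3. The results have limits. The estimators use the value of $\beta$. Condition A.3 asks for moments of all orders, as Assumption B.5 of LSV does. For additive $m_o$ with $\beta\le1/2$, and for multiplicative $m_o$, Theorem 4.1 still applies, but we do not determine the best variance in the restricted model. The tuning constants are chosen for the proofs, and we make no claim about small samples.

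**5. Performance in particular models.**

5.1. *Normal errors.* Let $k=1$ and $\varepsilon\sim N(0,\sigma^2)$, and let $a$ be smooth with derivatives of polynomial growth. Then $\ell_j$ is a multiple of the Hermite polynomial $\mathrm{He}_j(e/\sigma)$. Integration by parts gives

$$E_o[S\,\mathrm{He}_j(\varepsilon/\sigma)\mid X]=-j\sigma^{j-2}E_o[a^{(j-1)}(Z)\mid X].$$

By Parseval's identity,

$$I_J=\sum_{i\ge J}\frac{(i+1)\sigma^{2i-2}}{i!}\operatorname{Var}\{E_o[a^{(i)}(Z)\mid X]\}.$$

For the arcsinh family and nonconstant $m_o$, every term is positive. Indeed, $\mu\mapsto E_oa^{(i)}(\mu+\varepsilon)$ is analytic. If it were constant on an interval, the integrable function $a^{(i+1)}$ would have zero convolution with a normal density, and so would vanish. It does not, since $a(z)=\theta_o^{-2}\tanh(\theta_oz)-z/\theta_o$.

In this example the optimal variance therefore jumps at each of $\beta=d/4,d/6,\ldots$. It is finite for every $\beta>0$ and tends to infinity as $\beta/d\to0$.

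5.2. *Comparison with profile likelihood.* Theorem 4.1 of LSV gives the profile likelihood estimator an influence function proportional to

$$g_{\rm PL}=S-\dot m(X)\ell_1(\varepsilon)+(\text{a function of }\varepsilon).$$

For smooth backfitting, $\dot m=\Pi E_o[a(Z)\mid X]$. If $h$ is additive with mean zero, then

$$E_o[g_{\rm PL}\,h(X)\ell_1(\varepsilon)]=E_o\ell_1^2\cdot E[(\Pi\kappa-\dot m)h].$$

The influence function of a regular estimator is orthogonal to these nuisance scores. So that expansion can describe a regular estimator, and in particular an efficient one, only if $\Pi\kappa-\dot m$ is constant.

This holds for normal errors but not in general. For the Box–Cox family at $\theta_o=0$ we have $a(z)=z^2/2$, and

$$\Pi\kappa-\dot m=m_o\,E_o[\varepsilon\ell_1^2]/E_o\ell_1^2+\text{constant}.$$

This is nonconstant whenever $m_o$ is nonconstant and $E_o[\varepsilon\ell_1^2]\ne0$. The efficiency that LSV expected thus does not follow from their expansion. Theorem 4.3 supplies an efficient estimator, and our proofs use none of their results.

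## APPENDIX A: THE UNRESTRICTED ESTIMATOR

**A.1. Assumptions.**

A.1 The covariate $X$ has a density on $[0,1]^d$ that is bounded away from zero and infinity.

A.2 $\|m_o\|_\beta<\infty$. That is, the derivatives of order less than $\beta$ are bounded, and those of order $\lceil\beta\rceil-1$ are Hölder with exponent $\beta+1-\lceil\beta\rceil$.

A.3 The set $\Theta$ is compact and convex, with $\theta_o$ in its interior. The function $\Lambda_\theta(y)$ is $C^2$ in $(\theta,y)$ for $y$ in an open interval, and $\Lambda_\theta'>0$. There are a neighborhood $\Theta_o$ of $\theta_o$, an open interval $\mathcal I$ containing the range of $m_o$, and a function $H\ge1$ with $E_oH(\varepsilon)^q<\infty$ for all $q$, with the following property. For $\theta\in\Theta$, $\vartheta\in\Theta_o$, $\mu\in\mathcal I$ and $e$ in the support of $f_o$, the function
$$T(\theta,\vartheta,z)=\Lambda_\theta(\Lambda_\vartheta^{-1}(z))$$
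is defined at $z=\mu+e$. There, it and its partial derivatives of order at most two are bounded in absolute value by $H(e)$.

A.4 Conditions (a) and (b) of Section 2 hold.

A.5 $f_o\in C^J(\mathbb R)$, $E_o\ell_j^2<\infty$ for $j\le J$, and $E_o[H^2\ell_1^2]<\infty$.

Since $T(\theta_o,\theta_o,z)=z$, condition A.3 gives $\varepsilon$ moments of all orders. Conversely, if $\varepsilon$ has all moments, A.3 holds with a polynomial $H$ for the arcsinh and Zellner–Revankar families with $\Theta\subset(0,\infty)$. It holds for the Box–Cox family if $Y$ is bounded away from zero and infinity. For limit theorems under $P_o$ alone, only $\vartheta=\theta_o$ is needed.

**A.2. Proof of Theorem 4.1.** In this appendix $E$ denotes expectation under $P_n$, and $\|\cdot\|_q$ is the corresponding norm. We write

- $\tilde O(a_n)$ for $O_p(a_nL^C)$ with some constant $C$;
- $\tilde o(a_n)$ for $O_p(a_nn^{-c})$ with some constant $c>0$.

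The same notation is used for deterministic quantities. Bounds for a single index $(r,s)$ come from moment bounds that are uniform in the index. There are $O(L^2)$ indices, so the bounds carry over to the full vectors and matrices.

Let $\mathcal F$ be the class of deterministic functions $u$, possibly depending on $n$, such that $|u^{(j)}(e)|\le\tilde O(1)(1+|e|)^J$ for $j\le M+2$.

Under $P_n$ we have $\Lambda_\theta(Y)=T(\theta,\theta_n,m_n(X)+\varepsilon)$. By A.3 and the definition of $\mathcal U_n(R)$, replacing $(\theta_n,m_n,f_n)$ by $(\theta_o,m_o,f_o)$ changes each population moment used below by $\tilde O(n^{-1/(2J)})=\tilde o(1)$.

By A.1 and Chernoff's inequality, every cube contains $(M+1)n_0$ training points with probability tending to one. We may therefore extend the training sample to an infinite sequence, independent of the main sample. Then the fits are independent across cubes, and independent and identically distributed across $l$. Put

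$$\zeta_l=\hat m_{l\theta_n}-m_n,\qquad\Delta(x)=-E\zeta_l(x),\qquad\rho=\|\Delta\|_\infty,\qquad\delta=n^{-\gamma/2}.$$

LEMMA A.1. *For each $q$, uniformly in $x$:*

(a) $\big\|\sup_\theta|\partial_\theta^i\hat m_{l\theta}(x)|\big\|_q=\tilde O(1)$ *for $i\le2$;*

(b) $\|\zeta_l(x)\|_q=\tilde O(\delta)$ *and* $\rho=\tilde O(K^{-\beta/d})$, *so that* $\rho^{J+1}=\tilde o(n^{-1/2})$;

(c) $\sup_\theta\|\hat m_{l\theta}(x)-m_\theta(x)\|_q=\tilde o(1)$.

LEMMA A.2. *Let $w$ be deterministic with $|w|\le2$, and let $u\in\mathcal F$. Then $\sup_\theta|\partial_\theta^i\mathbb A_\theta(w,u)|=\tilde O(1)$ for $i\le2$, and*

$$\begin{aligned}\mathbb A_{\theta_n}(w,u)={}&E[w(X)u(\varepsilon+\Delta(X))]+(\mathbb P_N-E)[w(X)u(\varepsilon)]\\&+|Eu'(\varepsilon)|\,\tilde O(n^{-1/2})+\tilde o(n^{-1/2}),\end{aligned} \tag{10}$$

$$\partial_\theta\mathbb A_{\theta_n}(w,u)=E[w(X)u'(\varepsilon)\dot\Lambda_{\theta_n}(Y)]+|Eu'(\varepsilon)|\,\tilde O(1)+\tilde o(1). \tag{11}$$

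LEMMA A.3. $\tilde\theta-\theta_n=\tilde o(1)$.

Let $g=(g_{rs})_{r,s\le L}$, let $D$ be the matrix with rows $D_{rs}^\top$, and put $V=E_o[gg^\top]$.

LEMMA A.4. (i) $\hat G(\theta_n)=\mathbb P_Ng+\tilde o(n^{-1/2})$.

(ii) $\partial_\theta\hat G(\theta_n)=-D+\tilde o(1)$ *and* $\sup_\theta|\partial^2_\theta\hat G(\theta)|=\tilde O(1)$.

(iii) $\hat V=V+\tilde o(1)$.

We now deduce the theorem. Put $\Phi=(V+L^{-1}\mathrm{Id})^{-1}D$, $s_n=\Phi^\top g$ and $I^{(n)}=\Phi^\top D$. For $v\in\mathbb R^k$,

$$v^\top I^{(n)}v=\max_c\{2c^\top Dv-c^\top Vc-|c|^2/L\}.$$

Thus $I^{(n)}$ is nondecreasing in $L$, and by A.4(b) it is eventually bounded below by a fixed positive definite matrix.

We have $|\Phi|=\tilde O(1)$. Lemmas A.3 and A.4 therefore give $\hat\Phi=\Phi+\tilde o(1)$, $\hat I=I^{(n)}+\tilde o(1)$ and

$$W_n:=\hat I^{-1}\hat\Phi^\top\hat G(\theta_n)=(I^{(n)})^{-1}\mathbb P_Ns_n+\tilde o(n^{-1/2}). \tag{12}$$

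Under $P_n$, the function $s_n$ has mean zero, because $X$ and $\varepsilon$ are independent. For large $n$ its covariance is at most $2\Phi^\top V\Phi\preceq2I^{(n)}$. Hence $W_n=O_p(n^{-1/2})$.

By Lemma A.4(ii), uniformly in $\theta$,

$$|\hat G(\theta)-\hat G(\theta_n)+\hat D(\theta-\theta_n)|\le\tilde O(1)\,(|\theta-\theta_n|+|\tilde\theta-\theta_n|)\,|\theta-\theta_n|.$$

So for a small $c>0$, with probability tending to one, $|\tilde\theta-\theta_n|\le n^{-c}$, $|W_n|\le n^{-c}/2$, and

$$|\theta^{(i+1)}-\theta_n-W_n|\le n^{-c/2}|\theta^{(i)}-\theta_n|\qquad\text{whenever }|\theta^{(i)}-\theta_n|\le n^{-c}.$$

By induction the iterates stay in this ball. After $L$ steps, $\hat\theta-\theta_n=W_n+\tilde o(n^{-1/2})$. This proves the first assertion.

Now assume A.5. By Proposition 2.2, $D=E_o[gS^\top]=E_o[gS_J^\top]$. Hence column $i$ of $\Phi$ minimizes

$$E_o(S_{J,i}-c^\top g)^2+|c|^2/L.$$

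The minimum tends to zero, since the $g_{rs}$ span a dense subspace of $\mathcal G_J$. Therefore $s_n\to S_J$ in $L^2(P_X\otimes f_o)$, and $I^{(n)}=E_o[s_nS^\top]\to I_J$.

Both $s_n$ and $S_J$ have mean zero under $P_n$, and $f_n\le2f_o$. So $\mathbb P_N(s_n-S_J)=o_p(n^{-1/2})$. The expansion follows from (12) and $N/n\to1$. Lindeberg's theorem gives the normal limit. □

**A.3. Proofs of Lemmas A.1–A.4.**

PROOF OF LEMMA A.1. Write $\hat m_{l\theta}(x)=\sum_i\lambda_i(x)\Lambda_\theta(Y_i)$. The sum has $n_0$ terms. The weights depend only on the design points and satisfy $|\lambda_i|\le CL/n_0$. With A.3 this gives (a).

By A.1 the expected Gram matrix is bounded below. By Hoeffding's inequality, the eigenvalue test fails with probability $O(e^{-cn_0})$. When it passes, the weights reproduce polynomials of degree less than $\beta$, so

$$\sum_i\lambda_im_n(X_i)-m_n(x)=O(LK^{-\beta/d}).$$

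Given the design, $\sum_i\lambda_i\varepsilon_i$ has mean zero. Its $L^q$ norm is $O(Ln_0^{-1/2})=\tilde O(\delta)$ by the Marcinkiewicz–Zygmund inequality. Condition (6) gives $K^{-\beta/d}\le\delta$ and $K^{-(J+1)\beta/d}=\tilde o(n^{-1/2})$. This proves (b).

For (c), argue in the same way, using only that the weights reproduce constants. By A.3,

$$|E[\Lambda_\theta(Y)\mid X=x']-m_\theta(x)|\le C\big(n^{-1/(2J)}+|x-x'|^{\beta\wedge1}\big).\qquad\square$$

PROOF OF LEMMA A.2. The bounds on $\partial^i_\theta\mathbb A_\theta$ follow from Lemma A.1(a), A.3 and Hölder's inequality.

By Lemma A.1(b), $\|[u]_{\theta_n}-u(\varepsilon)\|_2=\tilde O(\delta)$. Let $U(t)=Eu(\varepsilon+t)$. Chebyshev's inequality, applied conditionally on the training sample, gives

$$\mathbb A_{\theta_n}(w,u)=\int w\Psi\,dP_X+(\mathbb P_N-E)[wu(\varepsilon)]+\tilde O(\delta n^{-1/2}),$$

where

$$\Psi=\sum_{j=0}^M\frac1{j!}U^{(j)}(-\zeta_0)\prod_{l=1}^j(\zeta_0-\zeta_l).$$

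Given $\zeta_0$, the product has mean $(\zeta_0+\Delta)^j$. So $E[\Psi\mid\zeta_0]$ is the Taylor polynomial of $U$ at $-\zeta_0$, evaluated at $\Delta$. Hence, uniformly in $x$,

$$E\Psi(x)=U(\Delta(x))+\tilde O(\delta^{M+1})=U(\Delta(x))+\tilde o(n^{-1/2}).$$

Next, $\Psi-U(0)=-U'(0)\zeta_1+\tilde O(\delta^2)$ in $L^2$, uniformly in $x$. The integrals of $w\Psi$ over different cubes are independent, and each cube has probability $O(1/K)$. Therefore

$$\operatorname{Var}\int w\Psi\,dP_X\le\tilde O(1)\,K^{-1}\big(|U'(0)|\delta+\delta^2\big)^2.$$

Since $K^{-1}\delta^2\le1/n$, (10) follows.

Finally, differentiate (7) at $\theta_n$. Every term carries a factor $\hat m_l-\hat m_0$, except

$$u'(\varepsilon-\zeta_0)(\dot\Lambda-\dot{\hat m}_0)-u'(\varepsilon-\zeta_0)(\dot{\hat m}_1-\dot{\hat m}_0).$$

Thus $\partial_\theta[u]=u'(\varepsilon)(\dot\Lambda-\dot{\hat m}_1)+\tilde O(\delta)$ in $L^2$. Given the training sample, the mean of $wu'(\varepsilon)\dot{\hat m}_1$ is $Eu'(\varepsilon)\int w\dot{\hat m}_1\,dP_X$. Chebyshev's inequality gives (11). □

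PROOF OF LEMMA A.3. Let

$$\Gamma_{r,u}(\theta)=\operatorname{Cov}_o\{w_r(X),\,u(\Lambda_\theta(Y)-m_\theta(X))\}.$$

These functions are $C^1$, are linear in $u$ and vanish at $\theta_o$. If $\Gamma_{r,u_s}(\theta)=0$ for all $r$ and $s$, the conditional characteristic function of $\Lambda_\theta(Y)-m_\theta(X)$ does not depend on $X$. Then $\theta=\theta_o$ by A.4(a).

Since $E_ob_s'(\varepsilon)=0$, we have $\partial_\theta\Gamma_{r,b_s}(\theta_o)=-D_{rs}$. Each $b_s$ is a combination of $u_s$ and $\chi_0,\ldots,\chi_J$. By A.4(b), finitely many of the coordinates of $\Gamma$ therefore have a Jacobian of rank $k$ at $\theta_o$. By compactness, there is $c_0>0$ such that $|\Gamma(\theta)|\ge c_0|\theta-\theta_o|$ on $\Theta$ for all large $L$.

Lemma A.1(c) and Chebyshev's inequality give $\sup_\theta E|\hat\Gamma(\theta)-\Gamma(\theta)|=O(n^{-c})$ for some $c>0$. Both $\hat\Gamma$ and $\Gamma$ have Lipschitz constant $\tilde O(1)$. A net of mesh $n^{-c/(2k)}$ then shows that $\sup_\theta|\hat\Gamma-\Gamma|=\tilde o(1)$. Hence

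$$c_0|\tilde\theta-\theta_o|\le|\hat\Gamma(\tilde\theta)|+\tilde o(1)\le|\hat\Gamma(\theta_o)|+\tilde o(1)=\tilde o(1).\qquad\square$$

PROOF OF LEMMA A.4. (i) Fix $(r,s)$, write $\mathbb A=\mathbb A_{\theta_n}$ and put $w=w_r-Ew_r$. Let $\bar\nu$ be the law of $\varepsilon+\Delta(X)$, and let $\bar b=Q_{\bar\nu}u_s$. By (3), $\bar b-b_s$ is a polynomial of degree at most $J$ with coefficients $\tilde o(1)$.

Put $B(t)=E\bar b(\varepsilon+t)$. Since $\varepsilon$ and $X$ are independent, (3) says that

$$EB^{(j)}(\Delta(X))=0,\qquad j=0,\ldots,J.$$

So each of these derivatives has a zero in $[-\rho,\rho]$. On that interval, $\sup|B^{(j)}|\le2\rho\sup|B^{(j+1)}|$ for $j\le J$. Consequently,

$$\sup_{|t|\le\rho}|B(t)|=\tilde O(\rho^{J+1})=\tilde o(n^{-1/2}),\qquad B'(0)=\tilde O(\rho^J)=\tilde o(1).$$

Now (10) yields

$$\mathbb A(w,\bar b)=\mathbb P_Ng_{rs}+\tilde o(n^{-1/2}),\qquad\mathbb A(1,\bar b)=\tilde O(n^{-1/2}),\qquad\mathbb A(\tilde w_r,\chi_j)=\tilde o(1).$$

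It also gives $\hat\nu_{\theta_n}(u)-\bar\nu(u)=\tilde O(n^{-1/2})$ for $u\in\mathcal F$. Thus $\hat b_{s\theta_n}=\bar b+\sum_j\eta_j\chi_j$ with $\eta_j=\tilde O(n^{-1/2})$. Part (i) follows from the identity

$$\hat G_{rs}(\theta_n)=\mathbb A(w,\bar b)-(\mathbb P_Nw)\,\mathbb A(1,\bar b)+\sum_j\eta_j\,\mathbb A(\tilde w_r,\chi_j).$$

(ii) Write $\hat b_{s\theta}=b_s+\sum_j\eta_j^*(\theta)\chi_j$. By (3) and Lemma A.2, $\eta_j^*(\theta_n)=\tilde o(1)$. Also $\eta_j^*$ and its first two derivatives are $\tilde O(1)$ uniformly in $\theta$. This gives the bound on $\partial_\theta^2\hat G$.

Since $\mathbb A(\tilde w_r,\chi_j)=\tilde o(1)$, it also gives

$$\partial_\theta\hat G_{rs}(\theta_n)=\partial_\theta\mathbb A_{\theta_n}(w,b_s)+\tilde o(1).$$

Apply (11), noting that $Eb_s'(\varepsilon)=\tilde O(n^{-1/2})$.

(iii) By Lemmas A.1 and A.3, $\eta_j^*(\tilde\theta)=\tilde o(1)$ and $\mathbb P_N|\hat\varepsilon_{\tilde\theta}-\varepsilon|^q=\tilde o(1)$ for each $q$. So the two factors of $\hat V_{rs,r's'}$ are within $\tilde o(1)$ of $\operatorname{Cov}(w_r,w_{r'})$ and $E_o[b_sb_{s'}]$. The product of these is $V_{rs,r's'}$. □

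**A.4. Proofs for Section 2.**

PROOF OF PROPOSITION 2.1. Let $O$ be an open interval on which $f_o>0$. The range of $m_o$ is a nondegenerate interval. By A.1 and continuity, identities that hold at $\mu=m_o(x)$ for almost all $x$ extend to every $\mu$ in that range.

(i) Put $T=\Lambda_\theta\circ\Lambda_{\theta_o}^{-1}$. Suppose that $\Lambda_\theta(Y)-m_\theta(X)$ is independent of $X$. Comparing conditional quantiles shows that $T(\mu+e)-T(\mu+e')$ does not depend on $\mu$ for $e,e'\in O$. Differentiating in $\mu$, we find that $T'$ is constant on $\mu+O$.

(ii) Suppose that $v^\top D_{rs}=0$ for all $r$ and $s$, with $v\neq 0$. Fix $\mu_1$ in the range of $m_o$, and put

$$F_\mu=v^\top\{a(\mu+\cdot)-a(\mu_1+\cdot)\}f_o.$$

Then $\int b_s'F_\mu=0$ for all $s$. By (3), $\int u_s'F_\mu$ is a linear combination of $E_ou_s',\ldots,E_ou_s^{(J)}$, with coefficients that do not depend on $s$. So the Fourier transform of $F_\mu$ is the characteristic function $\phi_o$ of $\varepsilon$ times a polynomial of degree less than $J$.

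Hence the $F_\mu$ span a finite-dimensional space, and so do the translates $v^\top a(\mu+\cdot)$ restricted to $O$. All their derivatives in $\mu$ lie in the same space and are therefore linearly dependent. This is a differential equation of the excluded kind.

(iii) The condition in (i) is immediate for the three families. Writing $\theta$ for $\theta_o\neq0$, the function $a$ is

- $\theta^{-2}\tanh(\theta z)-z/\theta$ for the arcsinh family;
- $W(2\theta e^{2z})/(2\theta)$ for the Zellner–Revankar family, where $W$ is Lambert's function;
- $\theta^{-2}(1+\theta z)\log(1+\theta z)-z/\theta$ for the Box–Cox family.

Each is real analytic and has no entire extension. Solutions of linear equations with constant coefficients are entire, so (ii) applies.

For the Box–Cox family at $\theta_o=0$ we have $a(z)=z^2/2$. If A.4(b) fails, the argument for (ii) shows that $\phi_o'$ is $\phi_o$ times a polynomial of degree less than $J$. Then $\phi_o$ is the exponential of a polynomial of degree at most $J$. By Marcinkiewicz (1939), a characteristic function of this form is normal or degenerate. So $\varepsilon$ is normal and $J\ge2$. □

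PROOF OF PROPOSITION 2.2. By A.3, A.5 and the Cauchy–Schwarz inequality, $f_o^{(j)}$ for $j\le J$, $Hf_o$ and $Hf_o'$ are integrable against every polynomial. So we may integrate by parts. Since $Sf_o=\partial_e\{a(m_o+e)f_o\}$, we get $D_{rs}=E_o[g_{rs}S]$.

We also get $E_ou^{(j)}=(-1)^jE_o[u\ell_j]$ for polynomials and trigonometric polynomials $u$. Thus $Q_o$ extends to a bounded projection of $L^2(f_o)$ onto $\{\ell_0,\ldots,\ell_J\}^\perp$. The $u_s$ span a dense subspace of $L^2(f_o)$, and the $w_r$ span a dense subspace of $L^2(P_X)$. The remaining claims follow. □

## APPENDIX B: THE MINIMAX BOUND

**B.1. Proof of Theorem 4.2.** Theorem 4.1 holds along every sequence in $\mathcal U_n(R)$, which gives the statement about $\hat\theta$. It remains to prove the lower bound. By a diagonal argument, it suffices to do so with $R$ replaced by an arbitrary sequence $R_n\to\infty$.

Take smooth $\mathbb R^k$-valued functions $h_1,\ldots,h_J$ on $[0,1]^d$. Take a smooth $\mathbb R^k$-valued function $b$, bounded together with its derivatives, such that $E_ob(\varepsilon)=E_o[\varepsilon b(\varepsilon)]=0$. Put

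$$s^*=S+b(e)+\sum_{j=1}^Jh_j(x)\ell_j(e),\qquad I^*=E_o[s^*s^{*\top}].$$

Since $E_o[\varepsilon\ell_1]=-1$, adding a multiple of $\ell_1$ to $\bar S$ makes it orthogonal to $\varepsilon$. By (4), we can therefore make $s^*$ arbitrarily close to $S_J$ in $L^2$. So it is enough to prove the bound with $I^*$ in place of $I_J$.

For $t$ in a bounded subset of $\mathbb R^k$, let

$$\theta_t=\theta_o+t/\sqrt n,\qquad f_t=f_o\,(1+t^\top b/\sqrt n).$$

*The prior.* Suppose first that $\beta\le d/2$, so that $\beta/d\le1/(2J)$. Choose $\omega=\omega_n\to\infty$ with $\omega\le\log n$ and $\omega^{2+\beta+\beta/d}\le R_n$. Divide $[0,1]^d$ into $K\asymp\omega n$ equal cubes $\mathcal C$, with centers $x_{\mathcal C}$.

Let $\varphi$ be a smooth function with values in $[0,1]$ that vanishes near the boundary of every cube and equals one outside a fraction $O(1/\omega)$ of it. We can take its derivatives of order $i$ to be $O((\omega K^{1/d})^i)$. Put $\tau=\omega n^{-1/(2J)}$, and define

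$$m(x)=m_o(x)+\tau\,\xi_{\mathcal C}\,\varphi(x),\qquad x\in\mathcal C,\quad|\xi_{\mathcal C}|\le1.$$

Then

$$\|m-m_o\|_\beta\le C\tau(\omega K^{1/d})^\beta\le C\omega^{1+\beta+\beta/d}.$$

So for large $n$, every $(\theta_t,m,f_t)$ defines a law in $\mathcal U_n(R_n)$.

Let $\psi$ be a smooth probability density with compact support in $(-1,1)$. Draw the $\xi_{\mathcal C}$ independently, with densities

$$\pi_{\mathcal C,t}(\xi)=\frac12+\frac1{\sqrt n}\sum_{j=1}^J\tau^{-j}\,t^\top h_j(x_{\mathcal C})\,\psi^{(j)}(\xi),\qquad|\xi|\le1.$$

These are probability densities for large $n$, and they tend uniformly to $1/2$, because $n^{-1/2}\tau^{-j}\le\omega^{-J}$. Let $\bar P_{n,t}$ be the resulting law of the sample.

Given the design, the responses in different cubes are independent under $\bar P_{n,t}$. Let $q_{\mathcal C,t}$ be the conditional density of the responses in $\mathcal C$. When a cube contains a single design point $x$, write this density as $q_{n,t}(y\mid x)$. Let $q_o(y\mid x)$ be the conditional density under $P_o$.

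LEMMA B.1. *If $\mathcal C$ contains $r\geq1$ design points, the squared Hellinger distance between $q_{\mathcal C,t}$ and $q_{\mathcal C,0}$ is at most $Cr^{2J}/n$.*

LEMMA B.2. *In $L^2(P_X\otimes dy)$,*

$$\sqrt{q_{n,0}}\to\sqrt{q_o},\qquad\sqrt n\,\big(\sqrt{q_{n,t}}-\sqrt{q_{n,0}}\big)\to\tfrac12\,t^\top s^*\sqrt{q_o}.$$

Let $\mathbb Q_{n,t}$ be the law of $n$ independent observations with design $P_X$ and conditional density $q_{n,t}$. By Lemma B.2 and Le Cam's second lemma, these laws are locally asymptotically normal with information $I^*$. The argument is that of Theorem 7.2 in van der Vaart (1998); the $L^2$ convergence in Lemma B.2 supplies the Lindeberg condition and makes the singular parts negligible.

The Hájek–Le Cam theorem [van der Vaart and Wellner (1996), Theorem 3.11.5] then states that any statistics $T'_n$, possibly randomized, satisfy

$$\sup_{F\text{ finite}}\ \liminf_n\ \max_{t\in F}E_{\mathbb Q_{n,t}}\mathcal L(T'_n-t)\ge\int\mathcal L\,dN(0,I^{*-1}). \tag{13}$$

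Take a sample from $\mathbb Q_{n,t}$. In each cube with $N_{\mathcal C}\ge2$ design points, discard the responses and redraw them from $q_{\mathcal C,0}$. This randomization does not depend on $t$. By Lemma B.1, the squared Hellinger distance between the resulting law and $\bar P_{n,t}$ is at most

$$\frac Cn\sum_{\mathcal C}E\big[N_{\mathcal C}^{2J}1\{N_{\mathcal C}\ge2\}\big]\le\frac Cn\,K\Big(\frac nK\Big)^2=O(1/\omega).$$

Here we used that $N_{\mathcal C}$ is binomial with mean $O(n/K)=o(1)$.

Since $\mathcal L$ is bounded, (13) also holds with $\bar P_{n,t}$ in place of $\mathbb Q_{n,t}$. Apply it to $T_n'=\sqrt n(T_n-\theta_o)$. Each $\bar P_{n,t}$ is a mixture of sampling laws from $\mathcal U_n(R_n)$ with parameter $\theta_t$, so the lower bound follows.

If $\beta>d/2$, then $J=1$ and no mixture is needed. Take $m=m_o-t^\top h_1/\sqrt n$, and let $q_{n,t}$ be the corresponding conditional density. Lemma B.2 still holds, as we note at the end of its proof, and (13) applies directly. □

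**B.2. Proofs of Lemmas B.1 and B.2.**

PROOF OF LEMMA B.1. Let $x_1,\ldots,x_r$ be the design points. Put

$$\mu_i=m_o(x_i)+\tau\xi\varphi(x_i),\qquad e_i=\Lambda_{\theta_t}(y_i)-\mu_i.$$

The joint density of the responses and $\xi$ is

$$\bar q(y,\xi)=\pi_{\mathcal C,t}(\xi)\prod_if_t(e_i)\Lambda'_{\theta_t}(y_i).$$

Let $a_\theta=\dot\Lambda_\theta\circ\Lambda_\theta^{-1}$ and $\mathsf d=\sum_i\varphi(x_i)\partial_{e_i}$. Differentiate $q_{\mathcal C,t}=\int\bar q\,d\xi$ in $t$. In the term containing $\psi^{(j)}$, integrate by parts $j$ times in $\xi$. This produces a factor $\tau^j$, which cancels $\tau^{-j}$. We obtain

$$\sqrt n\,\nabla_tq_{\mathcal C,t}=\int\Xi\,\bar q\,d\xi,$$

where

$$\begin{aligned}\Xi={}&\sum_i\Big\{a_{\theta_t}(\mu_i+e_i)\frac{f_t'}{f_t}(e_i)+a'_{\theta_t}(\mu_i+e_i)+\frac{bf_o}{f_t}(e_i)\Big\}\\&+\frac{\psi(\xi)}{\pi_{\mathcal C,t}(\xi)}\sum_{j=1}^Jh_j(x_{\mathcal C})\frac{\mathsf d^j\prod_if_t(e_i)}{\prod_if_t(e_i)}.\end{aligned} \tag{14}$$

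The ratios cause no difficulty, because the derivatives of $f_t$ vanish almost everywhere on $\{f_t=0\}$.

By Leibniz's rule, $|f_t^{(j)}/f_t|\le C\sum_{i\le j}|\ell_i|$. The last ratio in (14) is a sum of at most $r^j$ terms. Each is a product of at most $j$ independent factors with bounded second moments. By A.3 and A.5, it follows that $\iint|\Xi|^2\bar q\le Cr^{2J}$.

The Cauchy–Schwarz inequality now gives $\int|\nabla_t\sqrt{q_{\mathcal C,t}}|^2dy\le Cr^{2J}/n$. Integrate along the segment from $0$ to $t$. □

PROOF OF LEMMA B.2. Take $r=1$ and a bounded sequence $t=t_n$. Put $A_n=\Xi\sqrt{\bar q}$ and $B_n=\sqrt{\bar q}$.

For $F\in L^2(\mathbb R)$ that vanishes outside the support of $f_o$, define

$$U_{\theta,\mu}F=F(\Lambda_\theta(\cdot)-\mu)\sqrt{\Lambda_\theta'}.$$

This map is an isometry into $L^2(dy)$. For fixed $F$ it is continuous in $(\theta,\mu)$, as one sees by approximating $F$ with continuous functions of compact support.

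We have $B_n=\sqrt{\pi_{\mathcal C,t}}\,U_{\theta_t,\mu_1}\sqrt{f_t}$. Likewise $A_n=\sqrt{\pi_{\mathcal C,t}}\,U_{\theta_t,\mu_1}(\Xi\sqrt{f_t})$, with $\Xi$ viewed as a function of $e$. Moreover,

$$|\Xi|\sqrt{f_t}\le C\Big\{H(1+|\ell_1|)+\sum_j|\ell_j|\Big\}\sqrt{f_o},$$

and $\varphi\to1$ in measure. By dominated convergence, in $L^2(P_X\otimes dy\otimes d\xi)$,

$$B_n\to B=\sqrt{q_o/2},\qquad A_n\to A=\Big\{S+b+2\psi(\xi)\sum_jh_j\ell_j\Big\}B.$$

The first limit gives $\sqrt{q_{n,0}}\to\sqrt{q_o}$. Next,

$$2\sqrt n\,\nabla_t\sqrt{q_{n,t}}=\frac{\int A_nB_n\,d\xi}{(\int B_n^2\,d\xi)^{1/2}}.$$

On $\{q_o>0\}$, the right-hand side converges in measure to $s^*\sqrt{q_o}$, because $\int\psi=1$. Its squared norm is bounded pointwise by $\int|A_n|^2d\xi$. This bound converges in $L^1$ to a function that vanishes on $\{q_o=0\}$. So the convergence holds in $L^2$. Integrating along the segment from $0$ to $t$ proves the lemma.

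For the nonrandom path $m=m_o-t^\top h_1/\sqrt n$, there is no integral over $\xi$, and the second line of (14) is replaced by $h_1(x)f_t'/f_t$. The same domination applies. □

## APPENDIX C: THE ADDITIVE ESTIMATOR

**Proof of Theorem 4.3.** By (4) and (5),

$$S-S_{\rm add}=\bar S+(\Pi\kappa-E\kappa)\ell_1.$$

So the lower bound follows from the last paragraph of Section B.1, with $h_1$ smooth and additive.

For the upper bound, Lemma A.3 is unchanged. Its proof uses only parts (a) and (c) of Lemma A.1, which hold for any $\gamma\in(0,1)$. Let $\Pi_n$ be the projection onto $\mathcal V(K_2)$ in $L^2(P_X)$. Extend $g$, $D$ and $V$ by

$$g_{r0}(x,e)=(w_r-\Pi_nw_r)(x)\,e,\qquad D_{r0}=E_o[g_{r0}S]=-E_o[(w_r-\Pi_nw_r)\,a(Z)].$$

We verify Lemma A.4 for the extended vector, and then identify the limit of $s_n$.

*Step 1: the series spaces.* Under Lebesgue measure, the centered components of an additive function are orthogonal. With A.1, this gives $\|h\|_\infty^2\le CK\|h\|^2_{L^2(P_X)}$ on $\mathcal V(K)$. Hence an orthonormal basis $\mathbf p$ of $\mathcal V(K)$ satisfies $|\mathbf p(x)|^2\le CK$.

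By the matrix Chernoff inequality [Tropp (2012), Theorem 1.1], the Gram matrix of $\mathbf p$ from $n'$ observations has all its eigenvalues in $[1/2,3/2]$, except with probability $O(Ke^{-cn'/K})$. So the empirical and population norms are equivalent on $\mathcal V(K_1)$ in both samples, and on $\mathcal V(K_2)$ in the main sample.

Each $m_n$ is within $O(K^{-\beta})$ of $\mathcal V(K)$ in the supremum norm. Since least squares is an empirical projection, $\zeta=\check m_{\theta_n}-m_n$ satisfies

$$\|\zeta\|_{L^2(P_X)}^2=O_p(K_1L/n+K_1^{-2\beta})=\tilde o(n^{-1/2}).$$

For the same reason, $\sup_\theta\mathbb P_N|\partial_\theta^i\check m_\theta|^2=O_p(1)$ for $i\le2$. Finally,

$$\mathbb P_N(\hat\Pi w_r-\Pi_nw_r)^2\le2\,\big|\mathbb P_N\{\mathbf p\,(w_r-\Pi_nw_r)\}\big|^2=O_p(K_2/n)=\tilde o(1). \tag{15}$$

*Step 2: the moments with $s\ge1$.* Since $J=1$, the derivatives of positive order of all the test functions are $\tilde O(1)$ in the supremum norm. A second-order Taylor expansion, with Chebyshev's inequality given the training sample, yields

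$$\mathbb A_{\theta_n}(w,u)=\mathbb P_N[wu(\varepsilon)]-Eu'(\varepsilon)\int w\zeta\,dP_X+\tilde o(n^{-1/2}).$$

Thus $\hat b_{s\theta_n}=b_s+\eta_0+\eta_1\chi_1$ with $\eta_0,\eta_1=\tilde o(n^{-1/4})$. Also

$$\mathbb A_{\theta_n}(\tilde w_r,1)=0,\qquad\mathbb A_{\theta_n}(\tilde w_r,\chi_1)=\tilde o(n^{-1/4}),\qquad Eb_s'(\varepsilon)=\tilde O(n^{-1/2}).$$

This gives part (i) of Lemma A.4.

At $\theta_n$ we have $\partial_\theta[u]=u'(\varepsilon-\zeta)(\dot\Lambda-\dot{\check m})$. By Step 1 and the Cauchy–Schwarz inequality, (11) and the derivative bounds of Lemma A.2 remain true. Part (ii) follows as before.

*Step 3: the moments with $s=0$.* The function $w_r-\hat\Pi w_r$ is empirically orthogonal to $\mathcal V(K_2)$, and its empirical norm is at most one. Therefore

$$\mathbb P_N\{(w_r-\hat\Pi w_r)\,m_n\}=O(K_2^{-\beta})=\tilde o(n^{-1/2}).$$

Conditioning on the design and using (15),

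$$\mathbb P_N\{(\hat\Pi w_r-\Pi_nw_r)\,\varepsilon\}=\tilde o(n^{-1/2}).$$

These two bounds prove part (i). Part (ii) follows from (15), A.3 and the Cauchy–Schwarz inequality.

For part (iii), the product form of $\hat V$ requires only $L^2$ convergence of each factor. We have (15), and $\mathbb P_N(\hat\varepsilon_{\tilde\theta}-\varepsilon)^2=\tilde o(1)$. Sample means of products of two instruments have variance $O(K_2/n)$, because $\|\Pi_nw_r\|_\infty^2\le CK_2$. Part (iii) follows.

*Step 4: the limit.* Let $S_n^\circ=S_1+(\kappa-\Pi_n\kappa)\ell_1$. By (4), $S-S_n^\circ$ is orthogonal to every coordinate of $g$. So column $i$ of $\Phi$ minimizes

$$E_o(S^\circ_{n,i}-c^\top g)^2+|c|^2/L.$$

The projections $\Pi_n$ converge strongly to $\Pi$. Hence $S_n^\circ\to S_{\rm add}$ and $g_{r0}\to(w_r-\Pi w_r)e$ in $L^2$.

Now $\ell_1=Q_o\ell_1-(E_o\ell_1^2)\,e$, where $Q_o$ is the bounded extension from the proof of Proposition 2.2. It follows that $S_{\rm add}$ lies in the closed span of the functions $(w_r-\Pi w_r)e$ and the $g_{rs}$ with $s\ge1$. The minimum above therefore tends to zero. Thus $s_n\to S_{\rm add}$ in $L^2$ and $I^{(n)}\to I_{\rm add}$, which is nonsingular.

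The argument of Section A.2, from (12) onward, completes the proof. □
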